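\documentclass[a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem*{thmintro}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\rr}{\mathbb R}
\newcommand{\cc}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\sH}{\mathsf H}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\ii}{\mathrm i}
\newcommand{\err}{\operatorname{err}}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[The exponential adiabatic theorem for extended systems]{Wick rotation and the exponential adiabatic theorem for extended quantum systems}
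\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study whether the exponential accuracy of the adiabatic approximation for analytic Hamiltonians survives the thermodynamic limit. Using Calder\'on projectors for the Wick-rotated Schr\"odinger equation, we show that local observables follow a dressed ground state up to errors $e^{-c/\eps}$, uniformly in the volume, if Euclidean correlations cluster at slightly complex times. This covers weakly interacting insulators and spin systems, and quantum Ising ferromagnets in a driven positive field at any coupling. We also show that a spectral gap alone is not enough: for $N$ spins, the best possible exponent is then of order $1/(\eps\sqrt N)$.
\end{abstract}

\maketitle

\section{Introduction and summary}

\subsection{Introduction}
The adiabatic theorem states that a solution of $\ii\eps\p_t\psi=H(t)\psi$ follows the ground state of $H(t)$ for small $\eps$, as long as a spectral gap stays open \cite{Ka}. Its sharpest form concerns Hamiltonians that are \emph{analytic} in $t$. The probability of leaving the ground state is then $O(e^{-c/\eps})$, as in the Landau--Zener formula \cite{HP,JKP,JP,Ne}.

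These results do not apply to extended systems, because their constants depend on $\|H'(t)\|$, which grows with the number $N$ of sites (see \cite{LRH} for explicit bounds). An adiabatic theorem for local observables that is uniform in $N$ was proved by Bachmann, De Roeck and Fraas \cite{BDF}. It was extended to fermions, to electric fields and to systems with a bulk gap in \cite{MT,Te,HT}. The errors in these works are $O(\eps^n)$ for arbitrary $n$. Each order of the underlying expansion enlarges the supports of the operators involved, so optimal truncation suggests only a stretched exponential, as in the bounds of Yin and Lucas for static perturbations \cite{YL}.

To our knowledge it has remained open whether the exponential theorem holds uniformly in the volume, for gapped systems in general or even for weakly interacting ones. When $t$ is a vector potential, the bound in question is Zener's law for the breakdown of an insulator in an electric field $\eps$, see \cite{OA} for the interacting case in the physics literature.

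Our approach comes from Quantum Field Theory on curved spacetimes. G\'erard and Wrochna \cite{GW} constructed states on non-stationary analytic backgrounds from the \emph{Calder\'on projectors} of a Wick-rotated equation $Ku=0$. Wrochna \cite{Wr} gave a general framework for this construction and showed that the resulting correlation functions are analytic continuations of the Euclidean ones. Two features of \cite{Wr} matter here. The operator $K$ need not be self-adjoint or time-independent: it only has to satisfy $K^*=\kappa K\kappa$, where $\kappa$ reflects imaginary time. This symmetry still gives \emph{reflection positivity} at imaginary time zero, which suffices to define a state.

We apply this idea to the many-body Schr\"odinger equation. The Calder\'on projector defines a dressed ground state directly, with no expansion in $\eps$. It fails to solve the real time equation only through a term located at imaginary time $\delta/\eps$. Reflection positivity then bounds the effect of that term on observables with large support.

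Complex time paths are classical in adiabatic theory \cite{HP,JKP}. In the many-body setting, the closest work is that of Greenblatt, Lange, Marcelli and Porta \cite{GLMP}. They Wick-rotate the Duhamel series at low temperature, for small driving terms that extend to a complex half-plane, and obtain errors that are powers of the adiabatic parameter.

\subsection{Main result}
Let $H(z)=\sum_{x\in\Lambda}h_x(z)$ be a finite-range Hamiltonian for spins or fermions on a lattice $\Lambda$ with $N$ sites. We assume that the $h_x$ are analytic and bounded in a strip, and that $H(t)$ has a unique gapped ground state $\Omega(t)$ for real $t$. For this introduction, suppose also that $h_x'(z)=O(e^{-|\Re z|})$. We start from the ground state at time $-\tau$, where $\tau=1/\eps$, and set
\begin{equation}\label{eq:err}
\err(\eps,A)=\big|(\psi|A\psi)-(\Omega(\tau)|A\Omega(\tau))\big|,\qquad \psi=U(\tau,-\tau)\Omega(-\tau),
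\end{equation}
where $U$ is the propagator. All constants below are independent of $N$ and $\eps$.

\begin{thmintro}[cf.~Thms.~\ref{thm:main}, \ref{thm:upper} and \ref{thm:lower}]\leavevmode
\begin{enumerate}
\item If Euclidean correlations cluster at slightly complex times (Hypothesis \ref{hyp:cl}), then for $A$ supported in $X$,
\[
\err(\eps,A)\le C\|A\|\,|X|^p e^{-c/\eps}.
\]
The hypothesis holds for weakly interacting gapped fermions, for weakly coupled spins, and for quantum Ising ferromagnets in a driven positive field.
\item For spin systems, the gap alone implies
\[
\err(\eps,A)\le CN\eps^{-1}\|A\|e^{-c/(\eps\sqrt N)}.
\]
\item The exponent in (2) is optimal. For $N$ large and $\eps\le c/(N^{3/2}\log N)$, there is a gapped chain of $N$ qubits with a single-site projection $A$ such that
\[
\err(\eps,A)\ge e^{-C/(\eps\sqrt N)}.
\]
\end{enumerate}
\end{thmintro}

Thus the exponential adiabatic theorem is \emph{false} in the thermodynamic limit under its usual hypotheses, and true in the classes listed in (1). There the driving itself need not be small, and the rate $e^{-c/\eps}$ cannot be improved even for one spin \cite{JKP}. By (3), the gap alone gives no volume-independent bound better than $\exp(-C\eps^{-2/3}|\log\eps|^{1/3})$. We do not determine the best such bound.

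\subsection{Summary}
Section \ref{sec:cald} introduces Calder\'on states and proves the positivity estimate, without using analyticity. Section \ref{sec:wick} relates them to the real time evolution and proves the estimate in (1). Section \ref{sec:ex} verifies the clustering hypothesis. Section \ref{sec:gap} treats systems that are only assumed to be gapped, and proves (2) and (3).

\section{Calder\'on states}\label{sec:cald}

\subsection{Lattice systems}
Let $(\Lambda,d)$ be a finite metric space whose balls satisfy $|\Lambda(x,r)|\le C_0(1+r)^D$, with $D\ge1$. Each site carries either a spin with at most $q$ states, or at most $q$ fermionic modes. We write $\cA_X$ for the algebra of operators supported in $X\subset\Lambda$. In the fermionic case we only admit even operators.

We fix a range $R$. A \emph{local sum} is an expression $\sum_x h_x$ with $h_x\in\cA_{\Lambda(x,R)}$. Positive constants $C,c$ may change from line to line. They depend only on $C_0,D,q,R$ and on the constants in the hypotheses.

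We say that $H=H^*$ \emph{has gap} $g$ if its lowest eigenvalue $E$ is simple and it has no spectrum in $]E,E+g[$. For fermions the second condition is only required in the parity sector of the ground state, which even operators do not leave.

\subsection{Calder\'on projectors}
A \emph{symmetric path} is a piecewise continuous map $\sH:\rr\to\cA_\Lambda$ such that
\[
\sH(-s)=\sH(s)^*,\qquad \sH(s)=H\ \text{ for } |s|\ge L.
\]
Here $L$ is some number, and $H$ has a simple lowest eigenvalue $E$ with unit eigenvector $\Omega$. The operator
\[
K=\p_s-\sH(s)+E
\]
then satisfies $K^*=\kappa K\kappa$, where $(\kappa u)(s)=u(-s)$. Let $T(s,s')$ be its propagator, so that $u(s)=T(s,s')u(s')$ if $Ku=0$. The symmetry gives
\begin{equation}\label{eq:sym}
T(s,s')^*=T(-s',-s).
\end{equation}
We set $\Psi(s)=T(s,L)\Omega$.

\begin{lemma}
The values at $s=0$ of the solutions of $Ku=0$ that are bounded for $s>0$ form the line $\cc\Psi(0)$. The values of the solutions that vanish as $s\to-\infty$ form its orthogonal complement.
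\end{lemma}
\begin{proof}
The first condition means $u(L)\in\cc\Omega$. The second means $u(-L)\perp\Omega$, and $(\Omega|u(-L))=(\Psi(0)|u(0))$ by \eqref{eq:sym}.
\end{proof}

The projection onto the first space along the second is the \emph{Calder\'on projector} $C^+$ of $K$. By the lemma it is orthogonal, so $A\mapsto\Tr(C^+A)$ is a pure state. We call it the \emph{Calder\'on state} of the path.

\subsection{Reflection positivity}
Let $Z=\|\Psi(0)\|^2$, which equals $(\Psi(-s)|\Psi(s))$ for every $s$. For $s\le s'$ we define the Euclidean correlation functions
\begin{equation}\label{eq:corr}
\begin{aligned}
\langle A(s)\rangle&=Z^{-1}(\Psi(-s)|A\Psi(s)),\\
\langle A(s)B(s')\rangle&=Z^{-1}(\Psi(-s)|A\,T(s,s')B\Psi(s')),
\end{aligned}
\end{equation}
and $\langle A(s);B(s')\rangle=\langle A(s)B(s')\rangle-\langle A(s)\rangle\langle B(s')\rangle$. The Calder\'on state is $A\mapsto\langle A(0)\rangle$.

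\begin{definition}
The path is \emph{$(\nu,g)$-clustering} if for all $A\in\cA_X$, $B\in\cA_Y$ and $s\le s'$,
\begin{equation}\label{eq:cl}
|\langle A(s);B(s')\rangle|\le\|A\|\|B\|\,e^{\nu(|X|+|Y|)}e^{-g(s'-s+d(X,Y))}.
\end{equation}
\end{definition}

The factor $e^{\nu|X|}$ is what cluster expansions naturally produce. It cannot be used as it stands, because during a macroscopic time a local observable spreads over about $\eps^{-D}$ sites. Positivity replaces it by a polynomial.

\begin{proposition}\label{prop:rp}
For any symmetric path, any $A,B\in\cA_\Lambda$ and $s\ge0$,
\begin{equation}\label{eq:rp}
|\langle A(0);B(s)\rangle|^2\le\|A\|^2\langle B^*(-s);B(s)\rangle.
\end{equation}
If the path is $(\nu,g)$-clustering, $A\in\cA_X$, and $\sum_xB_x$ is a local sum with $\|B_x\|\le1$, then
\begin{equation}\label{eq:sum}
\sum_{x\in\Lambda}|\langle A(0);B_x(s)\rangle|\le C\|A\|\,|X|^{D+1}e^{-gs}.
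\end{equation}
\end{proposition}
\begin{proof}
Let $\Phi=T(0,s)(B-\langle B(s)\rangle)\Psi(s)$. By \eqref{eq:sym} and $\langle B^*(-s)\rangle=\overline{\langle B(s)\rangle}$,
\[
\|\Phi\|^2=Z\langle B^*(-s);B(s)\rangle,\qquad (\Psi(0)|A\Phi)=Z\langle A(0);B(s)\rangle.
\]
So \eqref{eq:rp} is the Cauchy--Schwarz inequality.

Combining \eqref{eq:rp} with \eqref{eq:cl} for the pair $B_x^*,B_x$, we see that each term of \eqref{eq:sum} is at most $C\|A\|e^{-gs}$. We use this for the sites with $d(x,X)\le2\nu|X|/g$, of which there are at most $C|X|^{D+1}$. For the other sites, \eqref{eq:cl} gives the bound $C\|A\|e^{-gs}e^{-gd(x,X)/2}$. Its sum over $x$ is at most $C\|A\||X|e^{-gs}$.
\end{proof}

\section{Wick rotation and the real time evolution}\label{sec:wick}

\subsection{Setup}
Let $H(z)=\sum_xh_x(z)$ be a local sum that is holomorphic near $\{|\Im z|\le1\}$, with $\|h_x(z)\|\le M$ there and $h_x(z)^*=h_x(\bar z)$. We set
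\[
m(t)=\max_x\sup_{|z-t|\le1/2}\|h_x'(z)\|\le 2M,
\]
and call the family \emph{switched} if $m(t)\le Me^{-|t|}$. For $0<\eps\le1$, the holomorphic propagator $U(z,z')$ is defined by $\ii\eps\p_zU=H(z)U$ and $U(z',z')=1$.

\begin{hypothesis}\label{hyp:gap}
There is $g>0$ such that $H(t)$ has gap $g$ for all $t\in\rr$.
\end{hypothesis}

Let $E(t)$ be the lowest eigenvalue, and $\Omega(t)$ a smooth unit eigenvector with $(\Omega|\Omega')=0$. First order perturbation theory gives
\begin{equation}\label{eq:Omega}
\Omega'=-\int_0^\infty e^{-\sigma(H-E)}(H'-E')\Omega\,d\sigma.
\end{equation}
If $y:\rr\to[-1,1]$ is odd, piecewise continuous and compactly supported, then $s\mapsto H(t+\ii y(s))$ is a symmetric path.

\begin{hypothesis}\label{hyp:cl}
There are $\nu,g>0$ and $\delta\in\,]0,1/2]$ such that these paths are $(\nu,g)$-clustering for all $t\in\rr$ and all such $y$ with $|y|\le\delta$.
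\end{hypothesis}

This is an analogue, in Euclidean time, of the complete analyticity of Dobrushin and Shlosman \cite{DS}. We assume both hypotheses for the rest of this section.

\subsection{The dressed ground state}
Let $S=\delta/\eps$, and take $y(s)=\eps s$ for $|s|\le S$ and $y(s)=0$ otherwise. For $|s|<S$, the equation $Ku=0$ is then the Wick rotation of the Schr\"odinger equation at time $t$, up to the constant $E(t)$. We denote the Calder\'on state of this path by $\omega_t^\eps$. It is the state defined by the vector
\[
\Psi_t=U(t,t+\ii\delta)\Omega(t).
\]
Since $\ii\eps\p_{z'}U(z,z')=-U(z,z')H(z')$, we have the exact identity
\begin{equation}\label{eq:eom}
\begin{gathered}
\p_t\Psi_t=-\frac\ii\eps(H(t)-E(t))\Psi_t+U(t,t+\ii\delta)v_t,\\
v_t=\frac\ii\eps\big(H(t+\ii\delta)-H(t)\big)\Omega(t)+\Omega'(t).
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:dress}
For $A\in\cA_X$,
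\begin{align}
\Big|\p_t\omega_t^\eps(A)-\frac\ii\eps\,\omega^\eps_t([H(t),A])\Big|&\le C\eps^{-1}m(t)\|A\|\,|X|^{D+1}e^{-g\delta/\eps},\label{eq:res}\\
|\omega_t^\eps(A)-(\Omega(t)|A\Omega(t))|&\le C\eps\, m(t)\|A\|\,|X|^{D+1}.\label{eq:near}
\end{align}
\end{lemma}
\begin{proof}
We may assume $A=A^*$. By \eqref{eq:eom}, the expression in \eqref{eq:res} equals
\[
2\|\Psi_t\|^{-2}\Re\big(\Psi_t\big|(A-\omega_t^\eps(A))U(t,t+\ii\delta)v_t\big).
\]
Multiples of $\Omega(t)$ in $v_t$ do not contribute. By \eqref{eq:Omega} and \eqref{eq:corr}, the expression is therefore
\[
2\Re\sum_x\Big(\frac\ii\eps\langle A(0);b_x(S)\rangle-\int_S^\infty\langle A(0);b_x'(s)\rangle\,ds\Big),
\]
where $b_x=h_x(t+\ii\delta)-h_x(t)$ and $b_x'=h_x'(t)$. Both operators have norm at most $m(t)$, so \eqref{eq:sum} gives \eqref{eq:res}.

For \eqref{eq:near} we replace $y$ by $\theta y$, with $0\le\theta\le1$. These paths are symmetric and clustering, and the Calder\'on state for $\theta=0$ is the ground state. By Duhamel's formula,
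\[
\p_\theta\langle A(0)\rangle=-2\Re\sum_x\int_0^S\ii\eps s\,\big\langle A(0);h_x'(t+\ii\theta\eps s)(s)\big\rangle\,ds.
\]
We conclude by \eqref{eq:sum}, since $\int_0^\infty se^{-gs}ds<\infty$.
\end{proof}

\subsection{The adiabatic theorem}
Let $U_n$ be the propagator of $\sum_{d(x,X)\le n}h_x(t)$. The Lieb--Robinson bound for time-dependent interactions, for spins and for even fermionic operators \cite{NSY1,NSY2}, gives a constant $v$ such that for $A\in\cA_X$ and real $t,t'$,
\begin{equation}\label{eq:LR}
\|U(t,t')^*AU(t,t')-U_n(t,t')^*AU_n(t,t')\|\le C\|A\|\,|X|^2e^{v|t-t'|/\eps-n}.
\end{equation}
We set $p=D^2+D+3$.

\begin{lemma}\label{lem:LR}
Let $\ell$ be a linear functional such that $|\ell(A)|\le\eta\|A\||X|^{D+1}$ for all $X$ and $A\in\cA_X$. Then for $A\in\cA_X$,
\[
\big|\ell\big(U(t,t')^*AU(t,t')\big)\big|\le C\eta\|A\|\,|X|^p(1+|t-t'|/\eps)^p.
\]
\end{lemma}
\begin{proof}
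Let $A_n=U_n^*AU_n$ for $n\ge0$, and $A_{-1}=0$. Then $U^*AU=\sum_{n\ge0}(A_n-A_{n-1})$. The $n$-th term is supported on at most $C|X|(1+n)^D$ sites. By \eqref{eq:LR}, its norm is at most $C\|A\||X|^2\min(1,e^{v|t-t'|/\eps-n})$. We apply $\ell$ and sum over $n$.
\end{proof}

\begin{theorem}\label{thm:main}
Assume Hypotheses \ref{hyp:gap} and \ref{hyp:cl}. Then the states $\omega_t^\eps$ satisfy \eqref{eq:near}, and for all $A\in\cA_X$ and $t_0\le t$,
\begin{equation}\label{eq:main}
\big|\omega_{t_0}^\eps\big(U(t,t_0)^*AU(t,t_0)\big)-\omega_t^\eps(A)\big|\le C\|A\|\,|X|^p(1+t-t_0)^{p+1}e^{-c/\eps}.
\end{equation}
If the family is switched, then $\err(\eps,A)\le C\|A\||X|^pe^{-c/\eps}$. The constants do not depend on $\Lambda$.
\end{theorem}
\begin{proof}
Let $A_{t'}=U(t,t')^*AU(t,t')$, and let $\ell_{t'}$ be the functional estimated in \eqref{eq:res} at time $t'$. Since $\p_{t'}A_{t'}=-\ii\eps^{-1}[H(t'),A_{t'}]$, we have
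\[
\frac{d}{dt'}\,\omega_{t'}^\eps(A_{t'})=\ell_{t'}(A_{t'}).
\]
We bound the right hand side by Lemma \ref{lem:LR} and integrate over $[t_0,t]$. Absorbing the powers of $\eps$ into the exponential gives \eqref{eq:main}.

For a switched family, we use \eqref{eq:main} with $t=-t_0=\tau$. Replacing $\omega_\tau^\eps$ by the ground state costs $C\|A\||X|^pe^{-\tau}$, by \eqref{eq:near}. Replacing $\omega_{-\tau}^\eps$ by the ground state costs $C\|A\||X|^p(1+2\tau/\eps)^pe^{-\tau}$, by \eqref{eq:near} and Lemma \ref{lem:LR}. Since $\tau=1/\eps$, the claim follows.
\end{proof}

Note that \eqref{eq:main} requires no switching, and that it remains exponentially small for times up to $e^{c'/\eps}$.

\section{Verification of the hypotheses}\label{sec:ex}

\subsection{Weak interactions}
We call $H_0$ \emph{free}, with constant $g_0>0$, in either of the following cases:
\begin{enumerate}
\item[a)] $H_0=d\Gamma(k)$ is the second quantization of a self-adjoint one-body operator $k$ of range $R$, with $\|k\|\le M$ and no spectrum in $]-g_0,g_0[$;
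\item[b)] $H_0$ is a sum of single-site spin Hamiltonians, each of norm at most $M$ and with gap $g_0$.
\end{enumerate}

\begin{lemma}\label{lem:weak}
There are $\lambda_0,\nu,g>0$ with the following property. Let $H_0$ be free, and let $W(s)=\sum_xw_x(s)$ be a piecewise continuous local sum with $\|w_x(s)\|\le\lambda_0$ and $w_x(-s)=w_x(s)^*$, which equals a constant $W_\infty$ for large $|s|$. Then $H_0+W_\infty$ has gap $g$, and the path $H_0+W(s)$ is $(\nu,g)$-clustering.
\end{lemma}
\begin{proof}
This is the standard fermionic cluster expansion, cf.~\cite{dRS,GLMP}. We check that it allows a complex, time-dependent $W$.

Consider case a). We first replace the ground state in \eqref{eq:corr} by a trace over the time circle $[-\beta/2,\beta/2]$, whose distance we denote by $|\cdot|_\beta$. By the Combes--Thomas estimate, the free propagator $\mathcal G$ satisfies
\[
|\mathcal G(x,s;x',s')|\le Ce^{-2g(|s-s'|_\beta+d(x,x'))}
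\]
for some $g>0$, uniformly in $\beta$. We use the Brydges--Battle--Federbush formula \cite{Br} with the determinant bound of \cite{PS,BP,dRS}. Together they give the following estimate for the time-ordered free cumulant of even normal-ordered monomials $M_i$ of degrees $m_i$ at distinct times:
\[
|\langle M_1(s_1);\dots;M_n(s_n)\rangle_0|\le C^{\sum m_i}\sum_{\mathcal T}\prod_{\{i,j\}\in\mathcal T}\ \sum_{a\in M_i,\,b\in M_j}|\mathcal G(a,b)|.
\]
Here $\mathcal T$ runs over the trees on $\{1,\dots,n\}$, and $a,b$ over the fields in the monomials. We insert this in the series
\begin{equation}\label{eq:series}
\langle A(s);B(s')\rangle=\sum_{n\ge0}\frac{(-1)^n}{n!}\int\langle A(s);B(s');W(s_1);\dots;W(s_n)\rangle_0\,ds_1\cdots ds_n.
\end{equation}
An element of $\cA_X$ is a combination of monomials of degree at most $2q|X|$, whose coefficients have total modulus at most $C^{|X|}$ times its norm.

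Fix a tree, and split the decay of each line into two halves. The interaction vertices have bounded diameter, so the first halves along the path from $A$ to $B$ give $C^ne^{-g(|s-s'|_\beta+d(X,Y))}$. Of the second halves we discard one on that path. We use the other $n$ to sum and integrate over the $n$ interaction vertices, starting from the leaves, and each gives a constant.

There are $n!/\prod(d_i-1)!$ trees with vertex degrees $d_i$, and at most $\prod m_i^{d_i}$ ways of attaching their lines to fields. Since $\sum_{d\ge1}m^d/(d-1)!=me^m$, the $n$-th term of \eqref{eq:series} is at most
\[
(C\lambda_0)^n\|A\|\|B\|e^{\nu(|X|+|Y|)}e^{-g(|s-s'|_\beta+d(X,Y))}.
\]
Now \eqref{eq:series} is the Taylor series of a meromorphic function of the coupling constant. That function is regular at coupling one, where the partition function is positive by \eqref{eq:sym}. So for small $\lambda_0$, and after increasing $\nu$, \eqref{eq:cl} holds on the circle.

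Next let $\beta\to\infty$ at fixed $\Lambda$. Let $P$ be the ground state projection of $H=H_0+W_\infty$, and $r$ its rank. The constant path gives, for every $A\in\cA_\Lambda$ and $s\ge0$,
\[
r^{-1}\Tr(PA^*e^{-s(H-E)}A)-|r^{-1}\Tr(PA)|^2\le C_Ae^{-gs}.
\]
Taking for $A$ the projection onto a ground state of definite parity, we get $r=1$. Taking $A=|\phi)(\Omega|$, with $\phi$ an excited eigenvector of the same parity as $\Omega$, we get the gap. Since $r=1$, the correlation functions on the circle converge to \eqref{eq:corr} for any $W(s)$. This proves case a).

In case b), we identify the spin at $x$ with the one-particle space of fermionic modes at $x$. After adding constants, the single-site Hamiltonians have one eigenvalue $-g_0/2$ and all others at least $g_0/2$. Their second quantization is thus of type a). A spin operator on $X$ extends, by zero on states with other occupation numbers in $X$, to an even operator on $X$ of the same norm. This extension conserves the particle number at each site. By case a), the ground state of $H_0+uW_\infty$ is simple for $0\le u\le1$. By continuity it has one particle at each site, so it is the ground state of the spin system. Case b) now follows from case a).
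\end{proof}

\begin{proposition}\label{prop:weak}
Let $H(z)$ be as in Section \ref{sec:wick}. Suppose that for every real $t$ we can write $H(t)=H_0+\sum_xv_x$, where $H_0$ is free with a fixed constant $g_0$, and the local terms $v_x$ are self-adjoint with $\|v_x\|\le\lambda_0/2$. Then Hypotheses \ref{hyp:gap} and \ref{hyp:cl} hold.
\end{proposition}
\begin{proof}
Apply Lemma \ref{lem:weak} to $w_x(s)=v_x+h_x(t+\ii y(s))-h_x(t)$, with $2M\delta\le\lambda_0/2$.
\end{proof}

\begin{example}
On a discrete torus, let $k$ be a translation-invariant finite-range hopping matrix whose Bloch spectrum avoids $0$, for instance that of a Chern insulator. Set $k(t)_{xx'}=e^{\ii t(x_1-x_1')}k_{xx'}$, and add a weak finite-range density--density interaction. In the microscopic time $t/\eps$, this describes an interacting insulator in a uniform electric field $\eps$. By Theorem \ref{thm:main}, it stays locally within $O(e^{-c/\eps})$ of the states $\omega_t^\eps$ for times up to $e^{c'/\eps}$, uniformly in the volume.
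\end{example}

\subsection{Ferromagnets}
Hypothesis \ref{hyp:cl} is not limited to weak coupling. The next proof follows the subharmonicity argument of Penrose and Lebowitz \cite{PL}.

\begin{proposition}
Let
\[
H(z)=-\sum_{x,x'}J_{xx'}\sigma^3_x\sigma^3_{x'}-\Gamma\sum_x\sigma_x^1-h(z)\sum_x\sigma_x^3,
\]
where the $J_{xx'}\ge0$ are bounded and of finite range, and $\Gamma>0$. Assume that $h$ is holomorphic and bounded near $\{|\Im z|\le1\}$, and that $h(t)\ge h_0>0$ for real $t$. Then Hypotheses \ref{hyp:gap} and \ref{hyp:cl} hold.
\end{proposition}
\begin{proof}
Choose $\delta$ so that $f(s)=h(t+\ii y(s))$ satisfies $|f(s)-h(t)|\le h_0/4$. We consider the field $f(s)+\eta$, with $\eta$ in
\[
\mathcal U=\{\eta\in\cc:\operatorname{dist}(\eta,[0,\eta_0+1])<h_0/4\},
\]
where $\eta_0$ is a large constant. Let $F_L(\eta)$ be $\langle A(s);B(s')\rangle$ computed on $[-L,L]$, with the all-up vector in place of $\Omega$ at both ends. By continuity we may assume $s<s'$.

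By Trotter's formula, the amplitudes involved are limits of partition functions of classical Ising ferromagnets. By the Lee--Yang theorem \cite{LY}, these do not vanish when all fields have positive real part, also if some spins are pinned up. By Hurwitz's theorem the limits do not vanish either, since they are positive for real fields. So $F_L$ is holomorphic on $\mathcal U$. We claim that
\begin{equation}\label{eq:LY}
|F_L(\eta)|\le C^{|X|+|Y|}\|A\|\|B\|,\qquad\eta\in\mathcal U.
\end{equation}

It suffices to bound the normalized amplitudes with matrix units inserted on $X$ at time $s$, on $Y$ at time $s'$, or on both. An insertion cuts the time lines of these sites and fixes the spins at the cut ends. Sum over those spins, with a weight $z_j$ for each down spin. This gives a polynomial that is affine in each $z_j$ and has no zeros in the open unit polydisc. Every coefficient of such a polynomial is bounded in modulus by the constant term: set the variables of that monomial equal to each other and the rest to zero. The constant term is the amplitude with the spins concerned pinned up.

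We now release the pins one at a time. Each release multiplies the amplitude by $1+\rho$, where $\rho$ is the ratio of the amplitudes with that spin down and up. Write $f(s)+\eta=h_1+r(s)$, with $h_1\ge h_0$ constant and $|r|\le h_0/2$. For the field $h_1+ur(s)$ with $|u|<2$, the Lee--Yang theorem shows that $\rho$ is holomorphic in $u$ and $|\rho|\le1$. At $u=0$, Griffiths' inequality bounds the magnetization from below by that of a decoupled spin:
\[
\frac{1-\rho}{1+\rho}\ge\frac{h_0}{(h_0^2+\Gamma^2)^{1/2}}.
\]
By the Schwarz--Pick lemma, $|\rho|\le1-c$ at $u=1$. Each release therefore contributes a factor of modulus at least $c$, which proves \eqref{eq:LY}.

By Montel's theorem, a subsequence of $F_L$ converges to a holomorphic function $F$ obeying \eqref{eq:LY}. For real $\eta\ge0$, the ground state is simple and has positive components by the Perron--Frobenius theorem. Hence $F(\eta)$ is the truncated function defined by \eqref{eq:corr}. For $\eta\in[\eta_0,\eta_0+1]$ and $\eta_0$ large, Lemma \ref{lem:weak} applies to the Hamiltonian divided by $\eta_0$, so $F(\eta)$ satisfies \eqref{eq:cl}. The two-constants theorem on $\mathcal U\setminus[\eta_0,\eta_0+1]$ then gives \eqref{eq:cl} at $\eta=0$, with a smaller $g$ and a larger $\nu$. The gap follows from the case $y=0$, as in the proof of Lemma \ref{lem:weak}.
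\end{proof}

\section{Systems with only a gap}\label{sec:gap}

In this section we consider spin systems with $N=|\Lambda|$ sites, and we drop Hypothesis \ref{hyp:cl}.

\subsection{Upper bound}
A general perturbation with local terms of size $y$ can close the gap when $y\sim1/N$. Wick rotation does better, because by reflection symmetry it is anti-Hermitian to first order.

\begin{theorem}\label{thm:upper}
For a switched family satisfying Hypothesis \ref{hyp:gap}, and any $A\in\cA_\Lambda$,
\[
\err(\eps,A)\le CN\eps^{-1}\|A\|e^{-c/(\eps\sqrt N)}.
\]
\end{theorem}
\begin{proof}
We use the vectors $\Psi_t$ with $\delta=c_0N^{-1/2}$ and $c_0$ small, and write $C_t^+$ for the projection onto $\Psi_t$. Fix $t$, let $P=P(t)$ be the projection onto $\Omega(t)$, and let $Q=1-P$. For $0\le y\le\delta$ we set
\[
L_y=H(t+\ii y)-E-\ii yE'=(H-E)+\ii y(H'-E')+O(Ny^2).
\]
In a gapped ground state, equal-time correlations of local terms decay exponentially with the distance \cite{HK,NS}. Hence $\|(H'-E')\Omega\|\le C\sqrt N$. Since $\ii y(H'-E')$ is anti-Hermitian, we obtain
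\[
\|L_yP\|\le\eta,\qquad\|PL_y\|\le\eta,\qquad\Re\,QL_yQ\ge(g-\eta)Q,
\]
with $\eta=Cc_0$. We choose $c_0$ so that $\eta\le g/8$.

Up to a scalar factor independent of $v$, we have $U(t,t+\ii\delta)v=u(S)$, where $S=\delta/\eps$, $u(0)=v$ and $u'(\sigma)=-L_{\delta-\eps\sigma}u(\sigma)$. The norms $\alpha=\|Pu\|$ and $\beta=\|Qu\|$ satisfy, almost everywhere,
\[
\alpha'\ge-\eta(\alpha+\beta),\qquad\beta'\le-(g-\eta)\beta+\eta\alpha.
\]
So the cone $\{\beta\le\alpha\}$ is forward invariant, and $\alpha'\ge-2\eta\alpha$ in it. For $v=\Omega$ this gives $\alpha(S)\ge e^{-2\eta S}$.

For general $v$, subtract a multiple of $\Omega$ so that $\alpha(S)=0$. Unless it is zero, the solution then never enters the cone. Hence $\beta'\le-(g-2\eta)\beta$, and $\|u(S)\|\le e^{-(g-2\eta)S}\|Qv\|$. Therefore
\[
\|(1-C_t^+)U(t,t+\ii\delta)v\|\le e^{-gS/2}\|v\|\,\|\Psi_t\|.
\]
We apply this to the vector $v_t$ in \eqref{eq:eom}, whose norm is at most $CNm(t)/\eps$, and get
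\begin{equation}\label{eq:proj}
\|\p_tC_t^++\ii\eps^{-1}[H(t),C_t^+]\|\le CN\eps^{-1}m(t)e^{-g\delta/2\eps}.
\end{equation}

We also have $\|QL_yP\|\le Nm(t)$. For $v=\Omega$ this gives $(\beta/\alpha)'\le-(g-3\eta)\beta/\alpha+Nm(t)$, and so $\|C_t^+-P(t)\|\le CNm(t)$. Integrating \eqref{eq:proj} over $[-\tau,\tau]$, and using the last bound at both ends, we find
\[
\|U(\tau,-\tau)P(-\tau)U(\tau,-\tau)^*-P(\tau)\|\le CN\big(\eps^{-1}e^{-g\delta/2\eps}+e^{-\tau}\big).
\]
Both projections have rank one, so the theorem follows.
\end{proof}

\subsection{Lower bound}
In our example, a droplet of length $N$ has energy close to $J+Nt^2$ for small $t$. This is positive for real $t$, but vanishes at $t\sim\ii N^{-1/2}$. Large droplets also cause the essential singularity at a first order transition \cite{Is}. We encode the droplet by a domain wall, as in Kitaev's clock construction \cite{KSV}.

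On a chain of $N$ qubits, let $n_x$ be the projection onto the state $1$ at site $x$, with the conventions $n_0=1$ and $n_{N+1}=0$. Let $a(t)=\tanh^2t$ and $b(t)=1/\cosh t$. For $1\le J\le500$ and $|\lambda|\le1/6$ we set
\begin{equation}\label{eq:model}
H(t)=\sum_{x=1}^N\Big(Jn_x(1-n_{x+1})+a(t)\,n_x+\lambda b(t)\,n_{x-1}\sigma_x^1(1-n_{x+1})\Big).
\end{equation}
This is a switched family of range one, with an absolute constant $M$. For $0\le k\le N$, let $e_k$ be the basis vector with ones exactly at the first $k$ sites.

\begin{lemma}\label{lem:model}
The Hamiltonian \eqref{eq:model} has gap $1/2$, and its ground state projection satisfies $\|(1-P(t))e_0\|\le e^{-|t|}$.
\end{lemma}
\begin{proof}
The operator $\mathcal N=\sum_xn_x(1-n_{x+1})$ counts the runs of ones. The last term of \eqref{eq:model} connects a configuration with $k$ runs to at most $2k+1$ others. By the Schur test,
\[
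H(t)\ge\mathcal N-\tfrac16(2\mathcal N+1).
\]
So the quadratic form of $H(t)$ is at least $1/2$ on $e_0^\perp$, whereas $(e_0|H(t)e_0)=0$. By the min-max principle, the lowest eigenvalue is at most $0$ and all others are at least $1/2$. Finally, $\|(1-P)e_0\|\le2\|He_0\|=2|\lambda|b(t)\le e^{-|t|}$.
\end{proof}

\begin{theorem}\label{thm:lower}
There are absolute constants $N_0,c,C$ such that, for $N\ge N_0$ and $\eps\le c/(N^{3/2}\log N)$, one can choose $J\in[1,500]$ and $\lambda\in[-\eps,\eps]$ in \eqref{eq:model} with
\[
\err(\eps,n_N)\ge e^{-C/(\eps\sqrt N)}.
\]
\end{theorem}
\begin{proof}
\emph{Step 1: reduction to a Fourier transform.} The span of the $e_k$ is invariant. On it,
\[
H(t)e_k=(J\mathbf 1_{k\ge1}+ka(t))e_k+\lambda b(t)(e_{k-1}+e_{k+1}),\qquad e_{-1}=e_{N+1}=0.
\]
We write $\lambda=\eps\mu$ and pass to the interaction picture of the diagonal part. The equation becomes $\phi'=-\ii\mu b(t)V(t)\phi$, with $V=V^*$ and $\|V\|\le2$. Let $\phi(-\infty)=e_0$, and set $\alpha(\mu)=(e_N|\phi(+\infty))$. Since $\int b=\pi$, the function $\alpha$ is entire and $|\alpha(\mu)|\le e^{2\pi|\mu|}$.

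Only the direct path from $e_0$ to $e_N$ contributes to the coefficient $\alpha_N$ of $\mu^N$. Set
\[
\gamma(t)=b(t)e^{\ii(t-\tanh t)/\eps},\qquad G(t)=\int_t^{+\infty}\gamma,\qquad f=\gamma\,G^{N-1},
\]
and $\hat f(\xi)=\int e^{\ii\xi t}f(t)\,dt$. The Dyson series gives
\begin{equation}\label{eq:coef}
|\alpha_N|=\Big|\int_{t_1<\dots<t_N}e^{\ii Jt_1/\eps}\prod_j\gamma(t_j)\,dt_j\Big|=\frac{|\hat f(J/\eps)|}{(N-1)!}.
\end{equation}

\emph{Step 2: choice of $J$.} Let $\varphi(y)=\tan y-y$, so that $y^3/3\le\varphi(y)\le5y^3/8$ for $0\le y\le1$. For such $y$ we have $\Im\tanh(t+\ii y)\le\tan y$ and $|b(t+\ii y)|\le2b(t)$. Hence $|\gamma(t+\ii y)|\le2b(t)e^{\varphi(y)/\eps}$, and shifting the contour gives
\begin{equation}\label{eq:fhat}
|\hat f(\xi)|\le(2\pi)^Ne^{N\varphi(y)/\eps-\xi y},\qquad0\le y\le1.
\end{equation}

Now fix $y=10N^{-1/2}\le1/2$, and put $\Theta=y^3/\eps$. Then $y/\eps=N\Theta/100$. By our assumption on $\eps$, the ratio $\Theta/\log N$ is as large as we like. On the imaginary axis $\gamma$ is positive, with $\gamma(\ii u)\ge e^{u^3/3\eps}$. Since $G(\ii y)=G(0)-\ii\int_0^y\gamma(\ii u)\,du$,
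\[
|G(\ii y)|\ge\tfrac y2e^{\Theta/24}-\pi\ge e^{\Theta/25},\qquad\text{and so}\qquad|f(\ii y)|\ge e^{N\Theta/25}.
\]

On the other hand, $2\pi f(\ii y)=\int e^{\xi y}\hat f(\xi)\,d\xi$. By \eqref{eq:fhat} at height $0$, the range $\xi\le1/\eps$ contributes at most $(2\pi)^Ny^{-1}e^{N\Theta/100}$. By \eqref{eq:fhat} at height $2y$, the range $\xi\ge500/\eps$ contributes at most
\[
(2\pi)^Ny^{-1}e^{5N\Theta-500y/\eps}=(2\pi)^Ny^{-1}.
\]
Both bounds are smaller than $e^{N\Theta/25}$. The remaining range thus contributes at least $1$ in modulus, and there is $J\in[1,500]$ with
\[
|\hat f(J/\eps)|\ge ye^{-500y/\eps}=ye^{-5N\Theta}.
\]
For this $J$, \eqref{eq:coef} gives $|\alpha_N|\ge e^{-6N\Theta}$.

\emph{Step 3: choice of $\lambda$.} We apply Cauchy's estimate on $\{|\mu|=1\}$, and then the two-constants theorem on $\{|\mu|<2\}\setminus[-1,1]$. This yields
\[
|\alpha_N|\le C\max_{-1\le\mu\le1}|\alpha(\mu)|^\theta
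\]
with absolute constants $C,\theta>0$. Since $N\Theta=1000/(\eps\sqrt N)$, there is $\mu\in[-1,1]$ with $|\alpha(\mu)|\ge e^{-C/(\eps\sqrt N)}$.

\emph{Step 4: finite times.} The evolution of $\phi$ over $|t|\ge\tau$ changes it by $O(e^{-\tau})$. By Lemma \ref{lem:model}, $\Omega(\pm\tau)$ is within $O(e^{-\tau})$ of $e_0$, up to a phase. So the vector $\psi$ in \eqref{eq:err} satisfies
\[
\|n_N\psi\|\ge|\alpha(\mu)|-Ce^{-1/\eps},\qquad\text{whereas}\qquad\|n_N\Omega(\tau)\|\le Ce^{-1/\eps}.
\]
For $N\ge N_0$ large, the terms $Ce^{-1/\eps}$ are at most $|\alpha(\mu)|/4$. Hence $\err(\eps,n_N)\ge|\alpha(\mu)|^2/2$.
\end{proof}

\begin{corollary}
There are switched families of range one on an increasing sequence of finite qubit chains, independent of $\eps$, with gap $1/2$ and a common constant $M$, such that
\[
\sup_\Lambda\,\max_{x\in\Lambda}\ \err(\eps,n_x)\ge\exp\big(-C\eps^{-2/3}|\log\eps|^{1/3}\big)
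\]
for $\eps=1/j$ and all large integers $j$. In particular, Hypothesis \ref{hyp:cl} cannot be omitted from Theorem \ref{thm:main}.
\end{corollary}
\begin{proof}
For each large $j$, apply Theorem \ref{thm:lower} with $\eps=1/j$ and $N=\lfloor c'(j/\log j)^{2/3}\rfloor$, where $c'$ is small. Place the resulting chains side by side without coupling, and let $\Lambda$ run over the unions of the first finitely many of them.
\end{proof}

\end{document}
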